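\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\RG}{\mathrm{R}\Gamma}
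\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rec}{rec}

\title[The Fitting ideal of the unramified Iwasawa module]{Hilbert Symbols and the Fitting Ideal of the Minus Unramified Iwasawa Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, $H$ an abelian CM extension of a totally real field $F$, and $H_\infty$ its cyclotomic $\Z_p$-extension. Gambheera computed the Fitting ideal over $\Z_p[[\Gal(H_\infty/F)]]^-$ of the ray class Iwasawa module $X_S^{T,-}$ for nonempty $T$, and conjectured the answer for $T=\emptyset$. We give explicit generators for all $S$ and $T$, and so for the classical module $X^-$, with no hypothesis on $H/F$. They involve Hilbert symbols at places above $p$. We deduce that the conjecture holds for every $H$ if and only if no $p$-adic completion of $F$ contains $\mu_p$. In that case it extends to all higher Fitting ideals. In the opposite case, the Fitting ideal divided by the $p$-adic $L$-function is not determined by the inertia groups and Frobenius elements of the ramified places.
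\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$, a totally real number field $F$, and a CM field $H$ that is finite and abelian over $F$. Write $F_\infty$ and $H_\infty$ for the cyclotomic $\Z_p$-extensions, and put $\cG=\Gal(H_\infty/F)$ and $R=\Z_p[[\cG]]^-$. All sets of places below are finite sets of finite places of $F$. In particular, $S_p$ consists of the places above $p$, and $S_{ram}\supseteq S_p$ of those ramified in $H_\infty$. For disjoint sets $S$ and $T$, consider
$$X_S^T=\varprojlim_n\ Cl_S^T(H_n)\otimes\Z_p ,$$
the limit under norms of the $(S,T)$-ray class groups of the layers $H_n$. Places of $T$ above $p$ do not affect this module, so we assume that there are none. Then $X_S^T$ is the Galois group of the maximal abelian pro-$p$ extension of $H_\infty$ that is unramified outside $T$ and completely split at $S$. We drop empty sets from the notation, so $X$ is the unramified Iwasawa module.

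Let $\Sigma\supseteq S_{ram}\cup S\cup T$. Let $\Theta_\Sigma$ be the equivariant $p$-adic $L$-function, the element of the total ring of fractions of $R$ with $\psi(\Theta_\Sigma)=L_\Sigma(0,\psi^{-1})$ for all odd characters $\psi$ of $\cG$ of finite order. Building on work of Atsuta--Kataoka \cite{AK} and Gambheera--Popescu \cite{GP}, Gambheera refined the main conjecture proved by Wiles \cite{Wi} as follows \cite[Theorem 5.13]{Ga}.

\begin{theorem}[Gambheera]\label{old}
If $T\neq\emptyset$, then $\Fitt_R(X_S^{T,-})=\Theta_\Sigma\prod_{v\in\Sigma}J_v$.
\end{theorem}

The fractional ideals $J_v$ are built from inertia groups and Frobenius elements. They are given in Definition \ref{defJ}, and Remark \ref{compare} relates our notation to that of \cite{Ga}.

This theorem leaves out $X^-$ itself. The difficulty lies in the Teichm\"uller component, where the roots of unity intervene. For $F=\Q$ the problem was solved by Kurihara \cite{Ku03} and Kurihara--Miura \cite{KM}, and Kurihara \cite{Ku11} treated the Teichm\"uller component for a special class of extensions of other fields. In general, Conjectures 5.16 and 5.18 of \cite{Ga} predict that the ideals of Theorem \ref{old} with $|T|=1$ generate the answer:
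\begin{equation}\label{conj}
\Fitt_R(X_S^-)\overset{?}{=}\sum_{v\nmid p}\Fitt_R\big(X_S^{\{v\},-}\big).
\end{equation}
Since $X_S$ depends only on $S\cap S_p$, we take $S\subseteq S_p$ here, so that every $v\nmid p$ is allowed. Recently Popescu and Yin \cite[Corollary 1.6]{PY} proved a formula of this kind at finite level, for all higher Fitting ideals. When $\mu_p\subset H$, they assume that $\mu_p\not\subset F_v$ at every place whose ramification index is divisible by $p$.

Our main result (Theorem \ref{main}) determines the Fitting ideal in all cases. Let $\fa\subseteq R$ be the annihilator of the group of $p$-power roots of unity in $H_\infty$.

\begin{theorem}\label{intro-main}
For all $S$ and $T$, empty or not,
$$\Fitt_R(X_S^{T,-})=\Theta_\Sigma\Big(\fa\prod_{v\in\Sigma}J_v+\sum_{v\in\Sigma}K_v\prod_{w\in\Sigma\setminus\{v\}}J_w\Big).$$
\end{theorem}

The new fractional ideals $K_v\subseteq J_v$ are given by finite lists of generators in Definition \ref{defK}. For $v\nmid p$, the ideal $K_v$ is generated by a quotient of two Euler factors. Call $v$ \emph{exceptional} if $v\mid p$ and $\mu_p\subset F_v$. For $v\mid p$ we have $K_v=0$ unless $v$ is exceptional, and then the generators of $K_v$ are computed from the Hilbert symbol of $F_v$. These last terms are the ones missing from \eqref{conj}, and they decide the conjecture.

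\begin{theorem}\label{intro-conj}
For a totally real field $F$ and an odd prime $p$, the following are equivalent.
\begin{enumerate}
\item $F$ has no exceptional place.
\item The equality \eqref{conj} holds for $S=\emptyset$ and every abelian CM extension $H/F$.
\item For every abelian CM extension $H/F$, every $S\subseteq S_p$ and every $i\geq0$, the $i$-th Fitting ideals satisfy
$\Fitt^i_R(X_S^-)=\sum_{v\nmid p}\Fitt^i_R(X_S^{\{v\},-})$.
\end{enumerate}
\end{theorem}

For instance, the conjecture is true if $p$ is unramified in $F$, or if $p>[F:\Q]+1$. It is false for $p=3$ and an explicit sextic extension of $\Q(\sqrt6)$ (Example \ref{ex}). Nor can it be repaired using only the data that appear in Theorem \ref{old}. Over any field with an exceptional place, we construct pairs of extensions with the same ramification data such that \eqref{conj} holds for one and fails for the other (Theorem \ref{pairs}). Like \cite{Ga}, this paper does not treat $p=2$.

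The proof takes place entirely at the top of the tower. Poitou--Tate duality presents $X_S^{T,-}$ as a quotient of a sum of local modules of Ritter--Weiss type \cite{RW}. A similar cone construction is used in \cite{GKK}. The roots of unity produce one linear dependence among the relations of this presentation. We show that its component at $v$ is the Fox derivative of the defining relation of the local Galois group, and this lets us evaluate every maximal minor. The only analytic input is the equivariant main conjecture, which Johnston and Nickel \cite{JN} deduced from the theorems of Wiles and Dasgupta--Kakde \cite{DK}. We do not use Theorem \ref{old}.

Section 2 contains the computations of minors. The presentation is constructed in Section 3, and its local components are determined in Section 4. In Section 5 we prove Theorems \ref{intro-main} and \ref{intro-conj}.

\section{Algebraic Preliminaries}

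The ring $R$ is a finite product of reduced complete local rings, and we work in one factor $\Lambda$ at a time. Let $\fm$ be its maximal ideal and $Q$ its total ring of fractions, which is a product of fields. Let $\tau:G_F\to\cG\to\Lambda^\times$ be the tautological character and $\kappa:G_F\to\Z_p^\times$ the cyclotomic character. If $g$ acts nontrivially on $F_\infty$, then $\tau(g)-1$ and $\tau(g)-\kappa(g)$ are non-zero-divisors.

The component of $\fa$ in $\Lambda$, again written $\fa$, is generated by the elements $\tau(g)-\kappa(g)$. It is the unit ideal unless $\mu_p\subset H$ and $\Lambda$ is the Teichm\"uller factor $\Lambda_\omega$. In that case $\Lambda/\fa=\Z_p$.

\begin{definition}
A \emph{marked module} is a finitely generated $\Lambda$-module $W$ with a map $\partial:W\to\Lambda$ that becomes an isomorphism over $Q$. Fix a presentation $W=\Lambda^{r+1}/\cN$. For $y_1,\dots,y_r\in\cN$, define the bracket $[y_1,\dots,y_r]\in Q$ by
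$$\det(z,y_1,\dots,y_r)=[y_1,\dots,y_r]\,\partial(z)\qquad(z\in\Lambda^{r+1}).$$
This makes sense because the left side vanishes on $\cN\otimes Q$, which has rank $r$. Let $J(W)$ be the fractional ideal generated by all brackets. For $u\in\cN$, let $K(W,u)\subseteq J(W)$ be generated by the brackets with $y_1=u$. If $r=0$, put $K(W,u)=0$.
\end{definition}

By linearity, $\fa J(W)+K(W,u)$ depends only on the submodule of $\cN/\fa\cN$ generated by $u$. The next result extends the factorization of maximal minors familiar from the Hilbert--Burch theorem.

\begin{proposition}\label{leibniz}
Let $W_i=\Lambda^{r_i+1}/\cN_i$, for $1\le i\le n$, be marked modules. Let $B:\Lambda^{n+1}\to\bigoplus_iW_i$ be a homomorphism, and let $a=(a_0,\dots,a_n)\in\ker B$ have coordinates generating $\fa$. Suppose that
$$0\to\Lambda\xrightarrow{a}\Lambda^{n+1}\xrightarrow{\partial B}\Lambda^n\to0$$
is exact over $Q$. Then there is a unique $\theta\in Q$ such that, for $0\le k\le n$, the minor of $\partial B$ omitting column $k$ equals $(-1)^k\theta a_k$. If $\tilde B_i:\Lambda^{n+1}\to\Lambda^{r_i+1}$ lifts the $i$-th component of $B$, then
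$$\Fitt_\Lambda(\coker B)=\theta\Big(\fa\prod_iJ(W_i)+\sum_iK\big(W_i,\tilde B_i(a)\big)\prod_{j\ne i}J(W_j)\Big).$$
\end{proposition}

\begin{proof}
The vector of signed maximal minors of $\partial B$ lies in $\ker(\partial B)\otimes Q=Qa$. This gives $\theta$. Let $b_0,\dots,b_n$ be the columns of $(\tilde B_i)_i$, and put $u^{(i)}=\tilde B_i(a)\in\cN_i$. Thus $\sum_ka_kb_k=\sum_iu^{(i)}$.

The Fitting ideal is generated by the determinants of $n+\sum r_i$ vectors chosen among the $b_k$ and the elements of the $\cN_i$. A determinant containing more than $r_i$ vectors of $\cN_i$ vanishes. If each $\by_i$ is an $r_i$-tuple in $\cN_i$, then for all vectors $z_1,\dots,z_n$ we have
\begin{equation}\label{block}
\det(z_1,\dots,z_n,\by_1,\dots,\by_n)=\pm\det(\partial z_1,\dots,\partial z_n)\prod_i[\by_i],
\end{equation}
with a sign depending only on the $r_i$. Indeed, both sides are alternating forms in the classes of the $z_j$ in $\bigoplus W_i\otimes Q\cong Q^n$, and they agree when $z_i$ lies in the $i$-th block.

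Two kinds of determinant remain. The first uses $n$ of the $b_k$ and $r_i$ vectors from each $\cN_i$. By \eqref{block}, these generate $\theta\fa\prod_iJ(W_i)$. The second uses all the $b_k$, an $(r_i-1)$-tuple $\by_i$ for one index $i$, and an $r_j$-tuple $\by_j$ for each $j\ne i$. Such a determinant $D$ satisfies
$$a_kD=(-1)^k\det\Big(\sum_ju^{(j)},b_0,\dots,\widehat{b_k},\dots,b_n,\by_1,\dots,\by_n\Big)
=\pm a_k\,\theta\,[u^{(i)},\by_i]\prod_{j\ne i}[\by_j],$$
because the $u^{(j)}$ with $j\neq i$ contribute zero. The sign is independent of $k$ and the $a_k$ generate $Q$, so we may cancel $a_k$.
\end{proof}

We evaluate brackets by attaching graphs to minors, a device also used in \cite{GKT}.

\begin{lemma}\label{forest}
Let $A$ be a commutative ring in which $2$ is invertible, and let $V\ni0$ be a set of $m$ indices. Let $x_i\in A$ for $i\in V$, with $x_0$ a non-zero-divisor, and put $\Delta=(x_i:i\in V)$. In $A^V$, with basis $(\be_i)$, put $k_{ij}=x_i\be_j-x_j\be_i$ and $[\by]=x_0^{-1}\det(\be_0,\by)$.
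\begin{enumerate}
\item If $m\ge2$, the brackets of $m-1$ vectors $k_{ij}$ generate $\Delta^{m-2}$.
\item If $m\ge3$ and $u\in A^V$ satisfies $\sum x_iu_i=0$, the brackets of $u$ and $m-2$ vectors $k_{ij}$ generate $(u_i:i\in V)\Delta^{m-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
View a set $E$ of vectors $k_{ij}$ as a graph on $V$. Put $c_i=\deg(i)-1$ and $x^c=\prod x_i^{c_i}$. First let the $x_i$ and $u_i$ be indeterminates. In the basis $f_i=\be_i/x_i$ we have $k_{ij}=x_ix_j(f_j-f_i)$ and $u=\sum x_iu_if_i$. Hence the determinants vanish if $E$ has a cycle. Otherwise $E$ is a tree in case (1), and a forest with two components $V_0\ni0$ and $V_1$ in case (2). We then have, respectively,
$$\det(\be_0,E)=\pm x_0x^c,\qquad \det(\be_0,u,E)=\pm x_0x^c\sum_{i\in V_1}x_iu_i .$$
These are polynomial identities, so they hold in $A$. For trees on $l\geq2$ labelled vertices, $c$ runs through all nonnegative integer vectors of sum $|c|=l-2$. This proves (1).

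In case (2), using $\sum x_iu_i=0$, we find that the brackets generate the ideal $I$ spanned by the following elements, where $c\geq0$:
\begin{enumerate}
\item[(a)] $x^cu_j$, with $|c|=m-3$ and $c_j=0$ (the vertex $j$ is isolated);
\item[(b)] $x^c\sum_{i\in V'}x_iu_i$, with $|c|=m-4$, $V'\subseteq V$ and $\sum_{i\in V'}c_i=|V'|-2$.
\end{enumerate}
All of them lie in $(u_i:i\in V)\Delta^{m-3}$. For the converse, by (a) it suffices to fix $c$ with $|c|=m-4$ and to show that every $y_j=x^cx_ju_j$ lies in $I$. Let $Z=\{i:c_i=0\}$. Since $\sum(1-c_i)=4$, we have $|Z|\ge4$, and $|Z|\ge c_j+3$ for $j\notin Z$. By (b), $y_i+y_j\in I$ for distinct $i,j\in Z$. As $2$ is invertible, $y_i\in I$ for all $i\in Z$. For $j\notin Z$, apply (b) to the set consisting of $j$ and $c_j+1$ elements of $Z$.
\end{proof}

Let $G$ be a profinite group with a character $\tau:G\to\Lambda^\times$. We write $\Omega(G)$ for the compact $\Lambda$-module that is universal for continuous maps $d:G\to\Omega(G)$ satisfying $d(gh)=dg+\tau(g)\,dh$. It is the base change to $\Lambda$ of the augmentation ideal of $\Z_p[[G]]$. Define $\partial:\Omega(G)\to\Lambda$ by $\partial(dg)=\tau(g)-1$. The universal property gives the following standard facts of Fox calculus.
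\begin{itemize}
\item If $N\subseteq\ker\tau$ is closed and normal, then $\Omega(G/N)$ is the quotient of $\Omega(G)$ by the closed span of $dN$. On $N$ the map $d$ is a homomorphism, and $d(ghg^{-1})=\tau(g)\,dh$.
\item If $\tau(G)$ is pro-$p$, then $G$ and its maximal pro-$p$ quotient have the same $\Omega$.
\item If $G$ is free on $s_0,\dots,s_r$, then $\Omega(G)$ is free on the $ds_i$.
\item If $G$ is abelian, then $(\tau(g)-1)\,dh=(\tau(h)-1)\,dg$. So if $\tau(G)$ is not pro-$p$, then $\partial$ is an isomorphism.
\end{itemize}

Now let $P=\prod_{i=0}^r\overline{\langle\sigma_i\rangle}$ be an abelian pro-$p$ group with a character $\tau$, and let $n_i$ be the order of $\sigma_i$. Put $x_i=\tau(\sigma_i)-1$, and assume that $x_0$ is a non-zero-divisor and $n_0=\infty$. Put $\nu_i=\sum_{k=0}^{n_i-1}\tau(\sigma_i)^k$ if $n_i<\infty$, and $\nu_i=0$ otherwise. Taking $\be_i=d\sigma_i$ we obtain
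\begin{equation}\label{presP}
\Omega(P)=\Lambda^{r+1}/\cN,\qquad \cN=\langle k_{ij},\ \nu_i\be_i\rangle ,
\end{equation}
and this is a marked module. Write $\Delta=(x_0,\dots,x_r)$, and $\nu_L=\prod_{l\in L}\nu_l$ for $L\subseteq\{1,\dots,r\}$. The first formula below is essentially the computation of Atsuta--Kataoka \cite[\S4]{AK}; see also \cite[Appendix A]{GP}.

\begin{proposition}\label{abelian}
With the convention $\Delta^{-1}=x_0^{-1}\Lambda$, we have for every $u\in\cN$
\begin{align}
J(\Omega(P))&=\sum_L\nu_L\,\Delta^{r-1-|L|},\label{J}\\
K(\Omega(P),u)&=\sum_{j=1}^r\frac{\nu_{\{1,\dots,r\}\setminus\{j\}}\,u_j}{x_0}\,\Lambda+\sum_{|L|\le r-2}\ \sum_{\substack{0\le j\le r\\ j\notin L}}\nu_L\,u_j\,\Delta^{r-2-|L|}.\label{K}
\end{align}
\end{proposition}

\begin{proof}
Consider a bracket formed from the generators in \eqref{presP}, and possibly $u$. Let $L$ be the set of $l$ for which $\nu_l\be_l$ occurs, and put $V=\{0,\dots,r\}\setminus L$. The bracket is $\pm\nu_Lx_0^{-1}$ times the determinant of $\be_0$ and the remaining vectors, restricted to the coordinates in $V$. This determinant matters only in $A=\Lambda/\mathrm{Ann}(\nu_L)$. In $A$ the element $x_0$ is a non-zero-divisor, and $x_l=0$ for $l\in L$. So $k_{ij}$ restricts to zero if $i$ or $j$ lies in $L$, and $\sum_{i\in V}x_iu_i=0$. Lemma \ref{forest} now gives all the terms, except those with $|V|=1$ in \eqref{J} and $|V|=2$ in \eqref{K}. These two cases are immediate.
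\end{proof}

\section{A presentation of Ritter--Weiss type}

Let $F_\Sigma$ be the maximal extension of $F$ unramified at the finite places outside $\Sigma$. Put $\Pi=\Gal(F_\Sigma/F)$, and let $\Pi_v$ be the absolute Galois group of $F_v$. We write $\vee$ for the Pontryagin dual, and consider
$$\TT=\Lambda(\kappa\tau^{-1}),\qquad \DD=\TT^\vee(1)=\Lambda^\vee(\tau),\qquad C=\RG(\Pi,\TT).$$
The complexes $C$ and $\RG(\Pi_v,\TT)$ are perfect, and their formation commutes with derived base change to quotients of $\Lambda$ \cite[Proposition 1.6.5]{FK}. Local duality gives $\RG(\Pi_v,\TT)\cong\RG(\Pi_v,\DD)^\vee[-2]$. Poitou--Tate duality gives an exact triangle
\begin{equation}\label{PT}
C\longrightarrow\bigoplus_{v\in\Sigma}\RG(\Pi_v,\TT)\longrightarrow\RG(\Pi,\DD)^\vee[-2]\longrightarrow,
\end{equation}
whose maps are restriction and the dual of restriction \cite[(5.2.4), (5.4.3)]{Ne}.

No finite place splits completely in $F_\infty$, so $H^2(\Pi_v,\DD)^\vee=H^0(\Pi_v,\TT)=0$. Moreover, $\Omega(\Pi_v)$ is dual to the group of cocycles $Z^1(\Pi_v,\DD)$. Therefore
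\begin{equation}\label{loc}
\RG(\Pi_v,\TT)\cong\big[\Omega(\Pi_v)\xrightarrow{\partial}\Lambda\big],\quad\text{in degrees $1$ and $2$.}
\end{equation}

We use the equivariant main conjecture in the following form. Let $\mathcal L$ be the maximal real subfield of $H(\mu_{p^\infty})$, and put $R'=\Z_p[[\Gal(\mathcal L/F)]]$. Let $\Phi_\Sigma$ be the Deligne--Ribet pseudo-measure. Its value at a character $\psi\kappa^k$ of $\Gal(\mathcal L/F)$, with $\psi$ of finite order and $k\geq1$, is $L_\Sigma(1-k,\psi)$.

\begin{theorem}[{\cite[Theorem 1.1]{JN}}]\label{EMC}
The complex $C'=\RG(\Gal(F_\Sigma/\mathcal L),\Q_p/\Z_p)^\vee$ is perfect over $R'$ with torsion cohomology, and $\Phi_\Sigma$ generates its determinant. Here the determinant is viewed as an invertible fractional ideal, normalized so that $R'/(f)$ in degree $-1$ has determinant $(f)$.
\end{theorem}

\begin{definition}
For $v\in\Sigma$, put $W_v=\Omega(D_v)$, where
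$$D_v=\begin{cases}\Pi_v&\text{if }v\in T,\\ \Gal(H_\infty F_v/F_v)&\text{if }v\in S,\\ \Gal(H_\infty F_v^{ur}/F_v)&\text{otherwise.}\end{cases}$$
\end{definition}

For $v\notin T$ these are analogues over $\Lambda$ of the local modules of \cite{RW}. On a free summand $\Lambda^c$ we let $\partial$ be the identity.

\begin{proposition}\label{presentation}
There are integers $c\ge0$ and $n=|\Sigma|+c$, a homomorphism
$$B:\Lambda^{n+1}\longrightarrow\bigoplus_{v\in\Sigma}\Omega(\Pi_v)\oplus\Lambda^c$$
with components $B_v$, and a vector $a\in\ker B$ with the following properties.
\begin{enumerate}
\item $C$ is represented by $[\Lambda\xrightarrow{a}\Lambda^{n+1}\xrightarrow{\partial B}\Lambda^n]$, in degrees $0,1,2$. Restriction to $\Pi_v$ is represented by $B_v$ and the $v$-th projection of $\Lambda^n$.
\item This complex is exact over $Q$, the coordinates of $a$ generate $\fa$, and the element $\theta$ defined as in Proposition \ref{leibniz} satisfies $\theta\Lambda=\Theta_\Sigma\Lambda$.
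\item For all $S,T\subseteq\Sigma$ as above, $X_S^{T,-}\otimes_R\Lambda$ is the cokernel of the induced map $\Lambda^{n+1}\to\bigoplus_vW_v\oplus\Lambda^c$.
\item Suppose that $\Lambda=\Lambda_\omega$ and $\Omega(\Pi_v)=\Lambda^k/\Lambda y$. If $\tilde B_v:\Lambda^{n+1}\to\Lambda^k$ lifts $B_v$, then $\tilde B_v(a)$ is a unit multiple of $y$. In particular $y\in\fa\Lambda^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The character $\eta=\kappa\tau^{-1}$ is even, so it defines a ring homomorphism $\eta:R'\to\Lambda$. This extends to the total rings of fractions, and $\eta(\Phi_\Sigma)=\Theta_\Sigma$ by the interpolation formulas. Since $C'$ computes the homology of $\Pi$ with coefficients in $R'$, the complex $C$ is the $\Lambda$-linear dual of $C'\otimes^{\mathbf L}_{R',\eta}\Lambda$. In particular $C$ is exact over $Q$.

The minimal free model of $C$ has rank $\dim H^i(\Pi,\TT/\fm\TT)$ in degree $i$, so it lies in degrees $0,1,2$. If $\Lambda\neq\Lambda_\omega$, then $C^0=0$, and we add the complex $[\Lambda=\Lambda]$ in degrees $0,1$. If $\Lambda=\Lambda_\omega$, then $C^0=\Lambda$ already. In both cases let $a\in C^1$ be the image of $1\in C^0$. For an open ideal $I$, base change shows that $a\equiv0\pmod I$ if and only if $\Pi$ acts trivially on $\TT/I\TT$, that is, if and only if $\fa\subseteq I$. So the coordinates of $a$ generate $\fa$.

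Complex conjugation is central in $\cG$ and acts on $\DD$ by $-1$, so $H^i(\cG,\DD)=0$ for all $i$. Hence the third term of \eqref{PT} has $H^2=0$ and $H^1=\mathfrak X^-\otimes_R\Lambda$, where $\mathfrak X$ is the maximal abelian pro-$p$ quotient of $\Gal(F_\Sigma/H_\infty)$.

Represent the first map of \eqref{PT} by a chain map $f$ into the sum of the complexes \eqref{loc}. The vanishing of $H^2$ means that $f^2(C^2)+\bigoplus_v\partial\Omega(\Pi_v)=\Lambda^\Sigma$. Choose a surjection $s:\Lambda^l\to\bigoplus_v\Omega(\Pi_v)$, add $[\Lambda^l=\Lambda^l]$ to $C$ in degrees $1,2$, and extend $f$ by $(s,\partial s)$. Now $f^2$ is surjective, so $C^2=\Lambda^\Sigma\oplus\Lambda^c$ with $f^2$ the first projection. Exactness over $Q$ shows that $C^1$ has rank $n+1$. Let $B$ consist of $f^1$ and the $\Lambda^c$-component of the differential $C^1\to C^2$. Then $B(a)=0$ and (1) holds. The determinant of the dual complex $[\Lambda^n\to\Lambda^{n+1}\to\Lambda]$ is $\theta\Lambda$, so Theorem \ref{EMC} completes the proof of (2).

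The cone of $f$ has $H^1=\coker B$, so $\coker B=\mathfrak X^-\otimes_R\Lambda$. The second map of \eqref{PT} is dual to restriction. Therefore, if $g\in\Pi_v$ fixes $H_\infty$, then $dg$ maps to the class of $g$ in $\mathfrak X^-\otimes_R\Lambda$. Dividing by these elements for $g\in\ker(\Pi_v\to D_v)$ and all $v$ gives (3).

For (4), note that $\Pi$ acts trivially on $\TT/\fa\TT=\Z_p$, so restriction is an isomorphism on $H^0(\,\cdot\,,\TT/\fa\TT)$. By (1), \eqref{loc} and base change, this says that
$$\Tor_1^\Lambda(\Omega(\Pi_v),\Lambda/\fa)=(\Lambda y\cap\fa\Lambda^k)/\fa y$$
is free of rank one over $\Z_p$ and generated by $\tilde B_v(a)$. It is a submodule of the cyclic $\Z_p$-module $\Lambda y/\fa y$, and the quotient embeds in $\Z_p^k$. So it is all of $\Lambda y/\fa y$, and (4) follows.
\end{proof}

\section{On the local factors}

We now define $J_v$ and $K_v$ by giving their components in each factor $\Lambda$. Call $v$ \emph{active} if $\tau(\Pi_v)$ is a pro-$p$ group. For $\Lambda=\Lambda_\omega$ this means that $\mu_p\subset F_v$.

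For $v\nmid p$, let $e_v$ be the idempotent of the finite inertia group of $v$ in $\cG$, let $\phi_v$ be a Frobenius element, and put
$$\delta_v=\frac{1-e_v\phi_v^{-1}Nv}{1-e_v\phi_v^{-1}}\in Q^\times .$$

For an active place $v\notin T$, let $P_v$ be the pro-$p$ part of the abelian group $D_v$. Choose a decomposition $P_v=\prod_{i=0}^{r}\overline{\langle\sigma_i\rangle}$, with $r=r_v$, such that $\sigma_1,\dots,\sigma_r$ generate the subgroup fixing $F_\infty$. If $v\nmid p$ we take $r=1$, with $\sigma_0$ a Frobenius element and $\sigma_1$ a generator of the inertia subgroup, which may be trivial. We use the notation $n_i,x_i,\nu_i,\Delta$ of Section 2 for this decomposition.

\begin{definition}\label{defJ}
Put $J_v=\delta_v\Lambda$ if $v\in T$. If $v\notin T$, put $J_v=\sum_L\nu_L\Delta^{r-1-|L|}$ as in \eqref{J} when $v$ is active, and $J_v=\Lambda$ otherwise.
\end{definition}

Suppose next that $\Lambda=\Lambda_\omega$ and that $v$ is exceptional. Let $q=q_v$ be the order of the group of $p$-power roots of unity in $F_v$, and let $\zeta$ be a generator. Write $[F_v:\Q_p]=2g$. The pro-$p$ completion $A_v$ of $F_v^\times$ is isomorphic to $\mu_q\times\Z_p^{2g+1}$. Through the reciprocity map, $\kappa$ maps $A_v$ onto $1+q\Z_p$. The Hilbert symbol $(\alpha,\beta)=\rec(\alpha)(\sqrt[q]\beta)/\sqrt[q]\beta$ is a perfect alternating pairing on $A_v/A_v^q$, and $(\alpha,\zeta)=\zeta^{(\kappa(\alpha)-1)/q}$.

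Choose generators $\alpha_0,\beta_0,\dots,\alpha_g,\beta_g$ of $A_v$ such that
$$\beta_0=\zeta,\qquad\kappa(\alpha_0)=1+q,\qquad\kappa(\alpha_k)=\kappa(\beta_k)=1\quad(k\ge1),$$
and which form a symplectic basis of $A_v/A_v^q$. That is, $(\alpha_k,\beta_k)=\zeta$ for all $k$, and generators with different indices are orthogonal. To find them, choose $\alpha_0$ and then a symplectic basis of the orthogonal complement of $\alpha_0,\beta_0$. Its members have $\kappa\equiv1\pmod{q^2}$, so they can be moved into $\ker\kappa$ by powers of $\alpha_0^q$.

Normalize $\sigma_0$ so that $\kappa(\sigma_0)=1+q$. Write the image in $P_v$ of each chosen generator $\alpha$ as $\prod_i\sigma_i^{\ell_i(\alpha)}$, with $\ell_i(\alpha)\in\Z_p$. For $0\le i,j\le r$, put
\begin{equation}\label{u}
h_{ij}=\sum_{k=0}^g\big(\ell_i(\alpha_k)\ell_j(\beta_k)-\ell_j(\alpha_k)\ell_i(\beta_k)\big),\qquad
u_j=\sum_{i=0}^rh_{ij}x_i-\frac{q\,h_{0j}}{n_j}\,\nu_j .
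\end{equation}
Note that $h_{0j}=\ell_j(\zeta)$. So $n_j$ divides $qh_{0j}$ if $n_j$ is finite. If $n_j=\infty$, then $h_{0j}=0$ and the last term is read as zero.

\begin{definition}\label{defK}
Put $K_v=\delta_v\Lambda$ if $v\nmid p$. If $\Lambda=\Lambda_\omega$ and $v$ is exceptional, let $K_v$ be the right side of \eqref{K}, with the $u_j$ of \eqref{u}. In all other cases put $K_v=0$.
\end{definition}

The results below hold for any choices made in these definitions.

\begin{proposition}\label{local}
For each $v\in\Sigma$ the module $W_v$ is marked, and $K_v\subseteq J_v$. For a suitable presentation of $W_v$ and a suitable lift $\tilde B_v$ of $\Lambda^{n+1}\to W_v$, we have
$$J(W_v)=J_v,\qquad \fa J_v+K\big(W_v,\tilde B_v(a)\big)=\fa J_v+K_v .$$
\end{proposition}

\begin{proof}
If $v\notin T$ is inactive, then $\partial$ identifies $W_v$ with $\Lambda$, and we take $r=0$. If $v\notin T$ is active, then $W_v=\Omega(P_v)$ and we use \eqref{presP}. In both cases $J(W_v)=J_v$.

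\emph{Places $v\nmid p$.} Let $I'$ be the kernel of the map from the inertia subgroup of $\Pi_v$ onto $\Z_p(1)$. Its order is prime to $p$. If $\tau(I')\ne1$, then $\DD$ has no $\Pi_v$-cohomology. So $\partial:\Omega(\Pi_v)\to\Lambda$ is an isomorphism, $\delta_v=1$ and $\fa=\Lambda$, and there is nothing to prove.

Otherwise $\Omega(\Pi_v)=\Omega(\Pi_v/I')$. The group $\Pi_v/I'=\Z_p\rtimes\widehat\Z$ is generated by a Frobenius element $\phi$ and an inertia generator $\sigma$, with $\phi\sigma=\sigma^{Nv}\phi$. The order of $\tau(\sigma)$ divides $Nv-1$, so $\sum_{k=0}^{Nv-1}\tau(\sigma)^k=1+(Nv-1)e_v$. With $\be_0=d\phi$ and $\be_1=d\sigma$ we get
\begin{equation}\label{tame}
\Omega(\Pi_v)=\Lambda^2/\Lambda y,\qquad y=(1-\tau(\sigma))\,\be_0+\big(\tau(\phi)-1-(Nv-1)e_v\big)\,\be_1 .
\end{equation}
This module is marked, and $[y]=\delta_v$. In particular $J(W_v)=J_v$ for $v\in T$.

If $v\in T$ or $v$ is active, then $W_v$ is presented on the same two generators, and $K(W_v,y)=\delta_v\Lambda=K_v$. The claim follows from Proposition \ref{presentation}(4) if $\Lambda=\Lambda_\omega$, and from $\fa=\Lambda$ otherwise. If $v\notin T$ is inactive, then $\tau(\phi)-1$ is a unit. Since $y\in\fa\Lambda^2$, we get $\delta_v\in\fa$, as required.

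\emph{Places $v\mid p$.} The claim is clear if $\fa=\Lambda$ or $v$ is inactive. So let $\Lambda=\Lambda_\omega$ and let $v$ be exceptional. Put $\fb=\fa+q\Lambda$, an ideal containing $\tau(h)-1$ for all $h\in\Pi_v$. We use the convention $[s,t]=sts^{-1}t^{-1}$ for commutators, so that $d[s,t]=(\tau(s)-1)\,dt-(\tau(t)-1)\,ds$.

The maximal pro-$p$ quotient of $\Pi_v$ is a Demushkin group with abelianization $A_v$ \cite[Theorem 7.5.11]{NSW}. It is thus the quotient, by one relation $\rho$, of the free pro-$p$ group $\cF$ on lifts $\hat\alpha_k,\hat\beta_k$ of our generators. Let $\cF'$ be the commutator subgroup. Looking at abelianizations, we see that $\rho=\hat\beta_0^{\,\epsilon q}\rho'$ with $\epsilon\in\Z_p^\times$ and $\rho'\in\cF'$.

Modulo $q$, the exponents of the basic commutators in $\rho'$ form, up to a unit, the matrix of the cup product on $H^1(\Pi_v,\Z/q)$ in the dual basis \cite[Proposition 3.9.13]{NSW}. This cup product is the form dual to the Hilbert symbol. The dual of a symplectic basis is symplectic. So there is $\lambda\in\Z_p^\times$ with
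\begin{equation}\label{dem}
\rho'\equiv\prod_{k=0}^g[\hat\alpha_k,\hat\beta_k]^\lambda\pmod{(\cF')^q[\cF',\cF]} .
\end{equation}

We have $\Omega(\Pi_v)=\Omega(\cF)/\Lambda\,d\rho$, so $d\rho\in\fa\,\Omega(\cF)$ by Proposition \ref{presentation}(4). Consider the $d\hat\beta_0$-coordinate modulo $\fa$. It maps $d\cF'$ into $q\Z_p$, and hence maps $\fb\,d\cF'$ into $q^2\Z_p$. By \eqref{dem}, its value on $d\rho$ is congruent to $\epsilon q+\lambda q$ modulo $q^2$. Therefore $\epsilon\equiv-\lambda\pmod q$.

Let $\mathcal E$ be the free pro-$p$ group on $s_0,\dots,s_r$, mapping onto $P_v$ by $s_i\mapsto\sigma_i$, with kernel $\mathcal U$. Define $\varphi:\cF\to\mathcal E$ by sending each generator $\hat\alpha$ to $\prod_is_i^{\ell_i(\alpha)}$. It induces a map $\Omega(\cF)\to\Omega(\mathcal E)=\Lambda^{r+1}$ lifting $\Omega(\Pi_v)\to W_v$. By Proposition \ref{presentation}(4), we can choose $\tilde B_v$ so that $\tilde B_v(a)$ is a unit multiple of $d\varphi(\rho)$.

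In $\mathcal E/\mathcal U^q[\mathcal U,\mathcal E]$ commutators are central and killed by $q$. So the commutator is bilinear there and, $q$ being odd, the $q$-th power map is a homomorphism. In this group we therefore have
$$\varphi(\rho)=\prod_js_j^{\,\epsilon qh_{0j}}\prod_{i<j}[s_i,s_j]^{\lambda h_{ij}} .$$
The map $d$ sends $\mathcal U$ to $\cN$ and $\mathcal U^q[\mathcal U,\mathcal E]$ to $\fb\cN$. Also $d(s_j^{n_j})=\nu_j\be_j$ and $d[s_i,s_j]=k_{ij}$. Hence
$$d\varphi(\rho)\equiv\lambda u\pmod{\fb\cN},\qquad\text{where }u=\sum_{i<j}h_{ij}k_{ij}-\sum_j\frac{qh_{0j}}{n_j}\nu_j\be_j=\sum_ju_j\be_j .$$

It remains to improve the modulus to $\fa\cN$. Every $z\in\cN$ satisfies $x_0z=\sum_iz_ik_{0i}$, and $x_0\equiv q\pmod\fa$. Therefore
\begin{equation}\label{killed}
q\,(\cN\cap\fa\Lambda^{r+1})\subseteq\fa\cN .
\end{equation}
For $j\geq1$ we have $x_j\equiv0\pmod\fa$, and $\nu_j\equiv n_j$ if $n_j$ is finite. So \eqref{u} shows that $u\in\fa\Lambda^{r+1}$. Write $d\varphi(\rho)-\lambda u\equiv qz\pmod{\fa\cN}$ with $z\in\cN$. The left side lies in $\fa\Lambda^{r+1}$ and $\Lambda/\fa$ is torsion-free, so $z\in\fa\Lambda^{r+1}$. Now \eqref{killed} gives $d\varphi(\rho)\equiv\lambda u\pmod{\fa\cN}$. Finally, $K(W_v,u)=K_v$ by Proposition \ref{abelian}.
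\end{proof}

\section{Iwasawa theoretic consequences}

\begin{theorem}\label{main}
Let $S$ and $T$ be disjoint, possibly empty, with $T\cap S_p=\emptyset$, and let $\Sigma\supseteq S_{ram}\cup S\cup T$. Then
$$\Fitt_R(X_S^{T,-})=\Theta_\Sigma\Big(\fa\prod_{v\in\Sigma}J_v+\sum_{v\in\Sigma}K_v\prod_{w\in\Sigma\setminus\{v\}}J_w\Big).$$
\end{theorem}

\begin{proof}
In each factor $\Lambda$, apply Proposition \ref{leibniz} to the map of Proposition \ref{presentation}(3). The $c$ free summands have $J=\Lambda$ and $K=0$. The other factors are given by Proposition \ref{presentation}(2) and Proposition \ref{local}.
\end{proof}

\begin{remark}\label{compare}
For $v\in T$ we have $K_v=J_v$. So if $T\neq\emptyset$ the right side reduces to $\Theta_\Sigma\prod_vJ_v$, which is Theorem \ref{old}. The factors $\delta_v$ for $v\in T$ turn $\Theta_\Sigma$ into the $T$-modified $L$-function of \cite{Ga}. The ideals $R_v$, $\tilde J_v^\infty$ and $Q_v$ of that paper correspond to $J_v$, $J_v$ and $(1-e_v\phi_v^{-1})J_v$. Here the augmentation ideal in \cite[Definition 5.7]{Ga} is to be read with the exponent $i-1$ that it carries in \cite[Definition 5.8]{Ga}.
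\end{remark}

From now on $S\subseteq S_p$, and $J_v$, $K_v$, $W_v$ refer to $T=\emptyset$. Put
$$\cC_S^i=\sum_{v\nmid p}\Fitt_R^i\big(X_S^{\{v\},-}\big).$$
As $X_S$ is a quotient of each $X_S^{\{v\}}$, we have $\cC_S^i\subseteq\Fitt_R^i(X_S^-)$.

\begin{corollary}\label{defect}
With $\Sigma=S_{ram}$, we have
$$\cC_S^0=\Theta_\Sigma\Big(\fa\prod_{v\in\Sigma}J_v+\sum_{v\in\Sigma\setminus S_p}\delta_v\prod_{w\in\Sigma\setminus\{v\}}J_w\Big).$$
This ideal has finite index in $\Fitt_R(X_S^-)$. The two are equal if the pro-$p$ part of the inertia group in $\cG$ of every exceptional place is procyclic.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $T=\{v\}$. The places $v\in\Sigma$ give the terms of the sum. A place $v\notin\Sigma$ gives $(1-\phi_v^{-1}Nv)\Theta_\Sigma\prod_{w\in\Sigma}J_w$, and the elements $1-\phi_v^{-1}Nv$ generate $\fa$ by Chebotarev's theorem. This proves the formula.

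For exceptional $v$ we have $(\fa,q_v)K_v\subseteq\fa J_v$ by \eqref{killed}, so the index is finite. If the inertia subgroup of $P_v$ is procyclic, it is isomorphic to $\Z_p$. Then $\zeta$ has trivial image in $P_v$, and we may take $r\le1$ and all $h_{ij}=0$. Thus $K_v=0$.
\end{proof}

We turn to higher Fitting ideals. The idea of comparing the modules $X_S^{\{v\}}$ by enlarging one common presentation matrix is that of Popescu--Yin \cite{PY}. Their sum formula requires projective dimension at most one, which we do not need.

\begin{theorem}\label{higher}
We have $\Fitt^i_R(X_S^-)=\cC_S^i$ for all $i\geq0$ if $\mu_p\not\subset H$. If $\mu_p\subset H$, this holds for all $i\ge\sum_{v\text{ exceptional}}r_v$.
\end{theorem}

\begin{proof}
For $v\notin S_{ram}$, formula \eqref{tame} reads
$$\Omega(\Pi_v)=\Lambda\be_0\oplus\big(\Lambda/(\tau(\phi_v)-Nv)\big)\be_1,\qquad W_v=\Lambda\be_0 .$$
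If $\Lambda\ne\Lambda_\omega$, we can choose $v$ such that $\tau(\phi_v)-Nv$ is a unit. Then $X_S^{\{v\}}$ and $X_S$ have the same $\Lambda$-component. So assume that $\Lambda=\Lambda_\omega$.

Choose a nonempty set $U$, disjoint from $S_{ram}$, whose Frobenius elements generate the Galois group of the maximal abelian extension of $F$ of exponent $p$ unramified outside $S_{ram}$. Take $\Sigma=S_{ram}\cup U$. Then $H^1(\Pi,\F_p)\to\bigoplus_{v\in U}H^1(\Pi_v,\F_p)$ is injective. Put $W=\bigoplus_vW_v\oplus\Lambda^c$. For $v\in U$, let $\ell_v:\Lambda^{n+1}\to\Lambda$ lift the $\be_1$-coordinate of $B_v$.

We claim that the $\ell_v$, together with the linear forms that factor through $\Lambda^{n+1}\to W$, generate $\Hom(\Lambda^{n+1},\Lambda)$. Indeed, $a\equiv0\pmod\fm$, so $H^1(\Pi,\F_p)$ is the kernel of $\partial B$ modulo $\fm$. A vector of $\F_p^{n+1}$ killed by all these forms is thus a class that restricts to zero at every $v\in U$, and so it vanishes. The claim follows from Nakayama's lemma.

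Let $s$ be the number of active places in $S_{ram}\setminus S_p$. At such a place, $W_v$ has two generators and the two relations $y$ and $\nu_1\be_1$, because $y=k_{01}-\frac{Nv-1}{n_1}\nu_1\be_1$. Use \eqref{presP} at the exceptional places. The other $W_v$ are free of rank one. We obtain a presentation matrix $(\tilde B\mid N)$ of $X_S^-\otimes_R\Lambda$ with $m=n+s+\sum_{v\text{ exceptional}}r_v$ rows, where $N$ holds the local relations. We may assume that $i\le m$. A minor of size $m-i\le n+s$ omits one of the $s$ columns $\nu_1\be_1$ or one of the $n+1$ columns of $\tilde B$.

Deleting the column $\nu_1\be_1$ at $v$ leaves a presentation matrix of $X_S^{\{v\},-}\otimes_R\Lambda$. So a minor of the first kind lies in $\cC_S^i$.

For the second kind, consider for a linear form $\ell$ the minors of size $m-i+1$ of
$$\begin{pmatrix}\tilde B&N\\ \ell&0\end{pmatrix}.$$
If $\ell=\ell_v$ with $v\in U$, adding one column gives a presentation matrix of $X_S^{\{v\},-}\otimes_R\Lambda$. So these minors lie in $\cC_S^i$, including those that avoid the last row. If $\ell$ factors through $W$, the last row is a combination of the others, and again all the minors lie in $\cC_S^i$. By linearity and the claim, the same holds for every $\ell$. Taking $\ell$ to be the $k$-th coordinate gives every minor of size $m-i$ of $(\tilde B\mid N)$ that omits the $k$-th column of $\tilde B$.
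\end{proof}

The next theorem shows that the Hilbert symbols cannot be removed from Theorem \ref{main}.

\begin{theorem}\label{pairs}
Suppose that $F$ has an exceptional place $v$. Then there are infinitely many pairs $M_1,M_2$ of cyclic extensions of $F$ of degree $p$ such that the fields $H^{(j)}=M_j(\mu_p)$ have the following properties.
\begin{enumerate}
\item The sets $S_{ram}$ coincide. There is an isomorphism $\Gal(H^{(1)}_\infty/F)\cong\Gal(H^{(2)}_\infty/F)$ that respects $\kappa$, and the inertia group and Frobenius coset of every ramified place.
\item For every $S\subseteq S_p$, the equality \eqref{conj} fails for $H^{(1)}$ and holds for $H^{(2)}$.
\end{enumerate}
In particular, the data in (1) do not determine $\Theta_{S_{ram}}^{-1}\Fitt_R(X_S^-)$.
\end{theorem}

\begin{proof}
\emph{Construction.} The space $\Hom(F_v^\times,\F_p)$ has dimension $2g+2\ge4$. The characters that factor through $\Gal(F_v^{ur}(\mu_{p^\infty})/F_v)$ form a plane. They kill $\zeta$, since the pro-$p$ part of this group is $\Z_p^2$. So we can choose $\psi_1,\psi_2$ outside this plane with $\psi_1(\zeta)\ne0$ and $\psi_2(\zeta)=0$.

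Let $\mathcal V\subset F^\times/F^{\times p}$ be the finite group of classes whose valuation is divisible by $p$ at every $w\nmid p$. Its image is the kernel of the map from
$$\prod_{w\mid p}F_w^\times/F_w^{\times p}\times\prod_{w\nmid p}\mathcal O_w^\times/\mathcal O_w^{\times p}$$
to the id\`ele class group modulo $p$-th powers. So a character of this product extends to an id\`ele class character with values in $\F_p$ as soon as it kills $\mathcal V$.

For every $k\geq1$, the group $\mathcal V$ injects into $F(\mu_{p^k})^\times/F(\mu_{p^k})^{\times p}$, because $\mu_p\not\subset F$. By Kummer theory and Chebotarev's theorem, every linear form on $\mathcal V$ is then induced by a nonzero character $\chi_w:\mathcal O_w^\times\to\F_p$, for infinitely many $w$ that split completely in $F(\mu_{p^k})$. Let $m_w$ denote the number of places of $F_\infty$ above $w$. Taking $k$ large, we find distinct $w_1,w_2\nmid p$ with $m_{w_1},m_{w_2}>m_v$ and
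$$\chi_{w_1}=-\tfrac12(\psi_1+\psi_2),\qquad\chi_{w_2}=-\tfrac12(\psi_1-\psi_2)\qquad\text{on }\mathcal V.$$
The triples $(\psi_1,\chi_{w_1},\chi_{w_2})$ and $(\psi_2,\chi_{w_1},-\chi_{w_2})$ kill $\mathcal V$. They give cyclic fields $M_1$ and $M_2$, ramified exactly at $v,w_1,w_2$ and split at the other places above $p$.

For both fields, $\cG=\Gal(F(\mu_{p^\infty})/F)\times\langle\sigma\rangle$ with $\sigma$ of order $p$. The inertia groups at $v,w_1,w_2$ contain $\sigma$, and the decomposition groups at the other $p$-adic places lie in the first factor. This proves (1).

\emph{The local factors.} Only $\Lambda_\omega=\Z_p[[t]][\langle\sigma\rangle]$ matters. Here $t=\gamma-1$, and $\gamma$ generates the pro-$p$ part of the first factor. Put $x=\sigma-1$ and $\nu=1+\sigma+\dots+\sigma^{p-1}$. At a $p$-adic place $w\ne v$, either $w$ is inactive or $P_w$ is torsion-free. So $J_w$ is invertible, and $K_w=0$ as in Corollary \ref{defect}. At $w\in\{w_1,w_2\}$ we have $J_w=(1,\nu/x_0)$ and $K_w=(\delta_w)$.

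At $v$, choose $\sigma_1$ of order $p$ with image $\sigma$. If $v\notin S$ there is a further generator $\sigma_2$, which we choose of infinite order and with trivial image in $\cG$. Then $u_1=h_{01}(x_0-q\nu/p)$, and
\begin{equation}\label{small}
\begin{aligned}
J_v&=(1,\nu/x_0),&K_v&=(u_1/x_0)&&\text{if }v\in S,\\
J_v&=(\nu,x_0,x),&K_v&=(h_{01}x,\ u_1,\ h_{12}x)&&\text{if }v\notin S.
\end{aligned}
\end{equation}
The exponent $h_{01}=\ell_1(\zeta)$ is a unit for $H^{(1)}$, and can be taken to be $0$ for $H^{(2)}$.

\emph{The field $H^{(2)}$.} Here $K_v\subseteq x\Lambda\subseteq J_v$. Since $x\nu=0$, we have $xJ_{w_1}=x\Lambda=xK_{w_1}$. Thus $K_vJ_{w_1}\subseteq J_vK_{w_1}$, and \eqref{conj} follows from Theorem \ref{main} and Corollary \ref{defect}.

\emph{The field $H^{(1)}$.} Apply the map $\pi:Q\to\mathrm{Frac}\,\Z_p[[t]]$ sending $\sigma$ to $1$. We have $\pi(\fa)=(\xi)$, where $\xi=\gamma-\kappa(\gamma)$. For $w\in\{v,w_1,w_2\}$, let $\gamma_w$ be the image under $\pi\tau$ of the element $\sigma_0$ at $w$. Modulo $p$, the elements $\gamma_w-1$ and $(\gamma_w-\kappa(\gamma_w))/\xi$ are unit multiples of $t^{m_w}$ and $t^{m_w-1}$. Hence
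$$\pi(J_w)=f_w\,(p,t^{m_w}),\qquad\pi(\fa J_w+K_w)=f_w\,\xi\,(p,t^{m_w-1}),$$
where $f_w$ is $1$ or $(\gamma_w-1)^{-1}$. Remove from $\pi(\Fitt_R(X_S^-))$ and $\pi(\cC_S^0)$ the common invertible factor formed by $\pi(\Theta_\Sigma)$, $\xi$, the $f_w$, and the $\pi(J_w)$ at the other $p$-adic places. The first ideal then contains $p^2t^{m_v-1}$. The second is contained in $(p,t^{m_v})^3\subseteq(p^3,t^{m_v})$, because $m_{w_1},m_{w_2}>m_v$. So they differ, which proves (2).

The last assertion follows, since by Corollary \ref{defect} the data in (1) do determine $\Theta_{S_{ram}}^{-1}\cC_S^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-conj}]
Theorem \ref{higher} shows that (1) implies (3). Clearly (3) implies (2), and Theorem \ref{pairs} shows that (2) implies (1).
\end{proof}

We finish with a counterexample that is unramified outside $p$.

\begin{example}\label{ex}
Let $p=3$ and $F=\Q(\sqrt6)$. The place $v$ above $3$ has $F_v=\Q_3(\mu_3)$. Let $M$ be the splitting field of $z^3-9z-6$, and put $H=M(\mu_3)$. This polynomial has discriminant $6\cdot18^2$, is Eisenstein at $3$, and has a root in $\Q_2$. So $M/F$ is cyclic cubic and ramified exactly at $v$, and $S_{ram}=\{v\}$.

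Let $\psi$ be the corresponding ramified cubic character of $F_v^\times$. It kills the global unit $\varepsilon=-5-2\sqrt6$. It also kills $4$, since the nontrivial automorphism of $F_v$ inverts $\psi$. The logarithm identifies the principal units modulo $\mu_3$ with $3\Z_3[\sqrt6]$. From $\varepsilon^3=-485-198\sqrt6\equiv1-9\sqrt6\pmod{27}$ we get $\log\varepsilon\equiv-3\sqrt6\pmod9$, while $\log4\equiv3\pmod 9$. So $4$, $\varepsilon$ and $\mu_3$ generate the principal units, and $\psi$ is nontrivial on $\mu_3$.

Here $R=\Lambda_\omega=\Z_3[[t]][\langle\sigma\rangle]$, and we take $\kappa(\gamma)=4$. The formulas \eqref{small} apply with $q=3$, $x_0=t$ and $h_{01}$ a unit. For $S=\emptyset$ they give $J_v=(3,t,x)=\fm$ and $K_v=(x,t-3)=\fa$. Therefore
$$\Fitt_R(X^-)=\fa\,\Theta_{\{v\}},\qquad\text{whereas}\qquad\sum_{w\nmid3}\Fitt_R\big(X^{\{w\},-}\big)=\fm\,\fa\,\Theta_{\{v\}} .$$
These ideals differ by Nakayama's lemma.
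\end{example}

\end{document}
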